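\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{prop}[theo]{\sc Proposition}
\newtheorem{lemm}[theo]{\sc Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Rank one and mixing flows: a short proof]{A short proof of Fayad's theorem on rank one and mixing differentiable flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fayad proved that certain minimal translations of the two-torus carry special flows, with a $C^1$ ceiling function, that are both mixing and of rank one. We give a short self-contained proof. The ceiling function is an explicit series of coboundaries, and mixing comes from a single commutation relation.
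\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Rank one and mixing.}
A system has rank one if it can be approximated arbitrarily well by a single tower. The easiest such systems to build are nearly periodic, and they are not mixing. Ornstein \cite{O} obtained mixing rank one transformations by cutting and stacking with random spacers. Adams \cite{A} showed that spacers arranged in a staircase also give mixing. For flows, random and explicit constructions are found in \cite{P} and \cite{DS}. All these examples are defined on abstract measure spaces.

Fayad \cite{F} gave a differentiable example. Let $q_n$ and $q'_n$ be the denominators of the convergents of two irrational numbers $\alpha$ and $\alpha'$. Following \cite{Y,F}, we write $(\alpha,\alpha')\in Y$ if, for all large $n$,
\[
q'_n\ge e^{3q_n},\qquad q_{n+1}\ge e^{3q'_n},\qquad \gcd(q_n,q'_{n-1})=\gcd(q_n,q'_n)=1 .
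\]

\begin{theo}[Fayad]\label{main}
Let $(\alpha,\alpha')\in Y$. There is a strictly positive $\varphi\in C^1(\TT^2)$ for which the special flow over the translation $R_{\alpha,\alpha'}$ and under $\varphi$ has rank one and is mixing for its unique invariant probability measure.
\end{theo}

This paper gives a new proof of Theorem \ref{main}. It needs only the polynomial growth condition (\ref{growth}) in place of the exponential one. Apart from general measure theory, we quote only the basic inequalities for continued fractions and the unique ergodicity of special flows over minimal translations.

\subsection{Uniform stretch and staircases.}
The ceiling function in \cite{F} is made of two families of terms. Those of the first family are staircases, almost constant on the levels of a tower of the translation. Those of the second are concentrated near the top of the tower, where they produce uniform stretch in the sense of \cite{K,F2}. Both families are truncated in Fourier space, so that small divisor estimates control their Birkhoff sums. Mixing is then proved in three ranges of time: by the uniform stretch criterion of \cite{F2}, by an analysis of the staircase on suitable partial partitions, and by combining the two on different parts of the space.

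We keep from \cite{F} the towers of the translation, the criterion for rank one, and the plan of making each term flat along one tower while placing the next term at its top. We do not use Fourier series, uniform stretch or partial partitions.

\subsection{A staircase written as a coboundary.}
Write $R=R_{\alpha,\alpha'}$. To the $k$-th tower of $R$ we attach a smooth \emph{height function} $\tau_k$. It is constant on each level and increases by $1$ at each iteration, except near the top, where it falls back to $0$. Our ceiling function is
\begin{equation}\label{formula}
\varphi=1+\sum_{k\ge k_0}(g_k\circ R-g_k),\qquad g_k=\frac{c_k}{2}\,(\tau_k-\tau_{k-1})^2,
\end{equation}
with small constants $c_k>0$. The difference $\tau_k-\tau_{k-1}$ does not change while a point climbs the $(k-1)$-st tower. The $k$-th term thus acts at the top of that tower, where it adds a delay proportional to the height already reached in the $k$-th tower. This is a staircase of spacers, and its Birkhoff sums telescope.

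\subsection{Mixing from the returns of the base.}
Suppose that $R^n$ is close to the identity. Flowing for the time $S_n\varphi$ then brings each point almost back to itself. If $S_n\varphi$ increases by an almost constant amount $D$ along orbit segments of duration $t$, the correlations at the times $t$ and $t+D$ are almost equal (Lemma \ref{shear}). This is a discrete form of the shearing argument of Marcus \cite{M}. Birkhoff sums at the return times of the base have also been used to compute weak limits of special flows, for instance in \cite{FL}.

For the function (\ref{formula}) and suitable $n$, the sum $S_n\varphi$ is essentially an affine function of $\tau_k-\tau_{k-1}$. This gives a constant $D$ as long as $t$ is much smaller than the height of the $k$-th tower. When $t$ is comparable to that height, some points pass the top and others do not. We then add two return times, belonging to the scales $k$ and $k+1$, chosen so that the slopes agree. The function $\tau_k$ cancels, and $D$ is again constant on almost the whole space. This cancellation replaces the third step of \cite{F}.

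When $D$ can be prescribed, ergodicity implies mixing. Otherwise we place $D$ among times already known to be mixing and average over its multiples. This last device is due to Adams \cite{A}; it is also used in \cite[\S7.2]{F}, and is explained in \cite{R}.

\subsection{Plan of the construction.}
Section \ref{prelim} contains one criterion for rank one and one for comparing correlations. In Section \ref{base} we list the properties of the towers and of their height functions, and in Section \ref{ceiling} we estimate the ceiling function. Rank one is proved in Section \ref{rankone} and mixing in Section \ref{mixing}. The towers and the height functions are constructed in Section \ref{construction}.

\section{Preliminaries.}\label{prelim}

\subsection{Notations.}
Let $\TT=\RR/\ZZ$, let $\lambda$ be the Haar measure of $\TT^2$, and let $|u|_\TT$ be the distance from $u$ to $\ZZ$. We put $\NN=\{1,2,\dots\}$. For a real function $\psi$ on $\TT^2$ we write
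\[
\Delta\psi=\psi\circ R-\psi,\qquad S_m\psi=\sum_{i=0}^{m-1}\psi\circ R^i,\qquad \|\psi\|=\sup|\psi|,
\]
and $\|\psi\|_{C^1}=\|\psi\|+\|\nabla\psi\|$. The last norm is submultiplicative and invariant under translations.

Limits are taken as $k\to\infty$, and inequalities involving $k$ are asserted for large $k$. A property holds at \emph{most} points if it fails on a set whose measure tends to $0$. We write $F_k\approx F'_k$ if $F_k-F'_k\to0$ in measure.

\subsection{Special flows.}
In this section $R$ is a minimal translation of $\TT^2$, and $\varphi$ is continuous with $\frac12\le\varphi\le\frac32$ and $\int\varphi\,d\lambda=1$. Let $M$ be the quotient of $\TT^2\times\RR$ by $(z,s+\varphi(z))\sim(Rz,s)$. It is a compact space, on which we fix a metric. The special flow is $T^t[z,s]=[z,s+t]$. The projection $(z,s)\mapsto[z,s]$ is uniformly continuous on $\TT^2\times[-2,2]$.

Every $p\in M$ has exactly one representative $(z,s)$ with $0\le s<\varphi(z)$. We say that $p$ lies above $z$, and we regard a function $\psi$ on $\TT^2$ as a function on $M$ by setting $\psi(p)=\psi(z)$. On these representatives, $\lambda\times ds$ defines the unique invariant probability measure $\mu$, which is therefore ergodic. Since $\varphi$ is bounded, what holds at most points of $\TT^2$ holds at most points of $M$.

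For $t\ge0$, the point $T^tp$ lies above $R^mz$, where the integer $m=m(p,t)\ge0$ is defined by $0\le s+t-S_m\varphi(z)<\varphi(R^mz)$. In particular
\begin{equation}\label{m}
|S_m\varphi(z)-t|\le\tfrac32,\qquad m\le 2t+3 .
\end{equation}

\subsection{The rank one property.}
Let $B\subset\TT^2$ be a Borel set such that $(z,t)\mapsto[z,t]$ is injective on $B\times[0,L)$. The image of this map is a \emph{tower} of the flow, of measure $L\lambda(B)$. Its \emph{levels} are the images of the sets $B\times\{t\}$, each carrying a copy of $\lambda|_B$. A flow has \emph{rank one} if, for every finite measurable partition and every $\eps>0$, it has a tower of measure greater than $1-\eps$ with the following property: all the levels, except a proportion less than $\eps$, lie in a single atom up to a proportion $\eps$ of their measure. The definition allows towers over any cross-section, but we only need the ones just described.

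The next criterion is a version of the one in \cite[\S2.2]{F}.

\begin{lemm}\label{crit}
Let $B_k\subset\TT^2$ be Borel sets with diameters tending to $0$. Suppose that the sets $R^iB_k$, $0\le i<H_k$, are disjoint, that $H_k\lambda(B_k)\to1$, and that
\begin{equation}\label{flat}
\max_{0\le m\le H_k}\ \sup_{z,z'\in B_k}|S_m\varphi(z)-S_m\varphi(z')|\to0 .
\end{equation}
Then the special flow has rank one.
\end{lemm}

\begin{proof}
Put $L_k=\inf_{B_k}S_{H_k}\varphi$. By disjointness, $B_k\times[0,L_k)$ defines a tower. By (\ref{flat}), its measure is $\int_{B_k}S_{H_k}\varphi\,d\lambda+o(1)$, which tends to $\int\varphi\,d\lambda=1$.

Fix $z_0\in B_k$ and $0\le t<L_k$, and let $m=m([z_0,0],t)$, so that $m<H_k$. The level of height $t$ consists of the points $[R^mz,\,t-S_m\varphi(z)]$ with $z\in B_k$. These representatives are uniformly close to the one given by $z_0$, whose second coordinate lies in $[0,\frac32]$. So the diameters of the levels tend to $0$, uniformly in $t$.

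Given a finite partition and $\eps>0$, choose a compact subset of each atom so that the union $K$ of these subsets satisfies $\mu(M\setminus K)<\eps^2/2$. For large $k$, each level meets at most one of them. By Markov's inequality, the proportion of levels having a proportion at least $\eps$ of their measure outside $K$ is less than $\eps$.
\end{proof}

\subsection{The mixing property.}
Let $U^tf=f\circ T^t$ on the real space $L^2(\mu)$, and let $L^2_0$ be the subspace of functions of mean zero. We call a sequence of bounded intervals $I_k$ \emph{mixing} if $\langle U^{t_k}f,f'\rangle\to0$ for all $t_k\in I_k$, $f\in L^2_0$ and $f'\in L^2$. If two mixing sequences of intervals cover a half-line $[t_0,\infty)$, the flow is mixing.

\begin{lemm}\label{shear}
Let $n\in\NN$ and $t,D\in\RR$ depend on $k$, and regard $r=S_n\varphi$ as a function on $M$. If
\[
R^n\to\Id\qquad\text{and}\qquad r\circ T^t-r\approx D,
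\]
then $U^{t+D}-U^t\to0$ in the weak operator topology.
\end{lemm}

\begin{proof}
Define $J:M\to M$ by $Jp=T^{r(p)}p$. For $0\le s<\varphi(z)$ we have $J[z,s]=[R^nz,s]$. Hence $J\to\Id$ uniformly. Moreover, $J$ is injective and preserves the measure on the set where $s<\varphi(R^nz)$, and this set contains most points. With $e=r\circ T^t-r-D$, the definition of $J$ gives the identity
\[
JT^tp=T^{e(p)}\,T^{t+D}Jp .
\]
Let $f,f'$ be continuous on $M$. Since $J\to\Id$ and $e\approx0$, uniform continuity yields
\[
(f\circ T^t)\,f'\ \approx\ (f\circ J\circ T^t)\,(f'\circ J)\ \approx\ \big((f\circ T^{t+D})\,f'\big)\circ J .
\]
These functions are uniformly bounded. Integrating them, we get $\langle U^tf,f'\rangle=\langle U^{t+D}f,f'\rangle+o(1)$. The lemma follows by density.
\end{proof}

\section{The translation on the base.}\label{base}

\subsection{The arithmetic of the translation.}
Merge the two sequences of denominators by setting $Q_{2n}=q_n$ and $Q_{2n+1}=q'_n$. If $(\alpha,\alpha')\in Y$, then for all large $k$
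\begin{equation}\label{growth}
Q_{k+1}\ge Q_k^{100},\qquad \gcd(Q_k,Q_{k+1})=1 .
\end{equation}
From now on we assume only (\ref{growth}).

Let $(x,y)$ be the coordinates on $\TT^2$. Put $x_k=\pm x$ for even $k$ and $x_k=\pm y$ for odd $k$. By the inequalities $1/(2q_{n+1})<|q_n\alpha|_\TT<1/q_{n+1}$ and their analogues for $\alpha'$, the sign can be chosen so that $R$ acts by
\[
x_k\mapsto x_k+\frac{P_k+\theta_k}{Q_k},\qquad \frac1{2Q_{k+2}}<\theta_k<\frac1{Q_{k+2}},
\]
where $P_k$ is an integer prime to $Q_k$. Each pair $(x_k,x_{k+1})$ is a system of coordinates on $\TT^2$. Define
\[
h_k=1/\theta_k,\qquad N_k=Q_kQ_{k+1},\qquad W_k=\{z\in\TT^2:\ |Q_kx_k|_\TT\ge3/k\}.
\]
Thus $Q_{k+2}<h_k<2Q_{k+2}$. Since $R$ adds $\theta_k$ to $Q_kx_k$ modulo $1$,
\begin{equation}\label{stay}
\lambda\{z:\ R^iz\in W_k\text{ for all }0\le i\le n\}\ \ge\ 1-6/k-n/h_k .
\end{equation}

\subsection{The towers and their height functions.}
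The following proposition is proved in Section \ref{construction}.

\begin{prop}\label{tower}
For every large $k$ there are a rectangle $B_k$ with sides parallel to the axes, an integer $H_k\le h_k$, and a $C^\infty$ function $\tau_k:\TT^2\to[0,h_k]$ with these properties.
\begin{enumerate}
\item[(T.1)] The side of $B_k$ along $x_k$ has length at least $1/Q_{k+2}$, and the side along $x_{k+1}$ has length at least $1/(2Q_{k+1})$. Both lengths are at most $1/Q_{k+1}$.
\item[(T.2)] The sets $R^iB_k$, $0\le i\le H_k$, are disjoint and contained in $W_k\cap W_{k+1}$, and $H_k\lambda(B_k)\to1$. We call them the $k$-levels.
\item[(T.3)] $\tau_k$ is constant on each $k$-level.
\item[(T.4)] $\Delta\tau_k=1$ on $W_k$.
\item[(T.5)] $\|\tau_k\|_{C^1}\le Q_k^2h_k$ and $\|\Delta\tau_k\|_{C^1}\le Q_k^2$.
\end{enumerate}
\end{prop}

By (T.1) and (T.2), the orbit of a point of $B_k$ is $o(1)$-dense. All the orbits of $R$ are translates of one another, so $R$ is minimal.

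\section{The ceiling function.}\label{ceiling}

Let $c_k$ be the number for which $d_k:=c_kN_k$ is an integer power of $2$ and
\begin{equation}\label{c}
Q_{k+1}^{-2/3}\le c_kh_k<2\,Q_{k+1}^{-2/3}.
\end{equation}
Then
\begin{equation}\label{d}
\frac1{2Q_{k+2}}\le d_k\le\frac{2\,Q_kQ_{k+1}^{1/3}}{Q_{k+2}} .
\end{equation}
By (\ref{growth}) the sequence $d_k$ is eventually decreasing, so $d_k\in d_{k+1}\NN$. Put
\[
\eta_k=\tau_k-\tau_{k-1},\qquad g_k=\tfrac12c_k\eta_k^2,\qquad \varphi_k=\Delta g_k .
\]

\begin{lemm}\label{size}
The function $\varphi_k$ vanishes on $W_{k-1}\cap W_k$, and
\[
\|\varphi_k\|_{C^1}\le Q_{k+1}^{-3/5},\qquad \|g_k\|_{C^1}\le Q_{k+1}^{-3/5}h_k .
\]
\end{lemm}

\begin{proof}
We have $\varphi_k=\frac12c_k(\eta_k+\eta_k\circ R)\,\Delta\eta_k$, and $\Delta\eta_k=0$ on $W_{k-1}\cap W_k$ by (T.4). By (T.5), $\|\eta_k\|_{C^1}\le2Q_k^2h_k$ and $\|\Delta\eta_k\|_{C^1}\le2Q_k^2$. So $\|\varphi_k\|_{C^1}$ and $\|g_k\|_{C^1}/h_k$ are both at most $4Q_k^4c_kh_k\le8Q_k^4Q_{k+1}^{-2/3}$. Finally, $8Q_k^4\le Q_{k+1}^{1/15}$ by (\ref{growth}).
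\end{proof}

For a large $k_0$ we can now define
\[
\varphi=1+\sum_{k\ge k_0}\varphi_k .
\]
The series converges in $C^1$, and $\frac12\le\varphi\le\frac32$. Each $\varphi_k$ is a coboundary, so $\int\varphi\,d\lambda=1$. Theorem \ref{main} is a consequence of the following statement.

\begin{theo}\label{precise}
Under the assumption (\ref{growth}), the special flow over $R$ and under $\varphi$ has rank one and is mixing.
\end{theo}

We record two estimates of the Birkhoff sums. Let $G_k=\sum_{k_0\le j<k}g_j$. By Lemma \ref{size} and (\ref{growth}),
\begin{equation}\label{G}
\|G_k\|_{C^1}=o(Q_{k+1}),\qquad \sum_{j\ge k}\|\varphi_j\|\le2\,Q_{k+1}^{-3/5}.
\end{equation}
Since $\varphi=1+\Delta G_k+\sum_{j\ge k}\varphi_j$, we get for every $m\ge0$
\begin{equation}\label{rough}
\|S_m\varphi-m\|\le Q_{k+1}+2m\,Q_{k+1}^{-3/5}.
\end{equation}
Next, suppose that $m\le h_k$ and that $R^iz\in W_k\cap W_{k+1}$ for $0\le i<m$. Then $\varphi_{k+1}$ vanishes at these points. The terms $\varphi_j$ with $j\ge k+2$ contribute at most $2h_kQ_{k+3}^{-3/5}=o(1)$ to $S_m\varphi(z)$. Hence, uniformly in such $m$ and $z$,
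\begin{equation}\label{fine}
S_m\varphi(z)=m+G_{k+1}(R^mz)-G_{k+1}(z)+o(1).
\end{equation}

\section{Proof of the rank one property.}\label{rankone}

We apply Lemma \ref{crit} to $B_k$ and $H_k$. Only (\ref{flat}) needs to be checked. By (T.2), formula (\ref{fine}) holds for $z\in B_k$ and $m\le H_k$. So it suffices to show that the oscillation of $G_{k+1}=G_k+g_k$ on a $k$-level tends to $0$, uniformly in the level.

A $k$-level has diameter at most $2/Q_{k+1}$. The oscillation of $G_k$ on it is therefore $o(1)$, by (\ref{G}). The function $\tau_k$ is constant on it, and by (T.5) the oscillation of $\tau_{k-1}$ is at most $2Q_{k-1}^2h_{k-1}/Q_{k+1}\le4Q_{k-1}^2$. As $|\eta_k|\le h_k$, the oscillation of $g_k$ is at most
\[
4Q_{k-1}^2\,c_kh_k\le8Q_{k-1}^2Q_{k+1}^{-2/3}\to0 .
\]
This proves that the flow has rank one. \qed

\section{Proof of mixing.}\label{mixing}

We will show that the two sequences of intervals
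\[
I_k=\Big[kQ_{k+1},\ \frac{Q_{k+2}}{Q_{k+1}}\Big],\qquad I'_k=\Big[\frac{Q_{k+2}}{Q_{k+1}},\ (k+1)Q_{k+2}\Big]
\]
are mixing. Together they cover a half-line. Both cases rest on Proposition \ref{shift}.

\subsection{The Birkhoff sums at the return times.}
Below, ``$\const$'' denotes a number that may depend on $k$ but not on the point.

\begin{lemm}\label{return}
Let $n\in N_k\NN$ depend on $k$, with $n/h_k\to0$. Then $R^n\to\Id$, we have $\eta_{k-1}\circ R^n=\eta_{k-1}$ at most points, and
\[
S_n\varphi\approx\const+c_kn\,\eta_k .
\]
\end{lemm}

\begin{proof}
Put $\delta=n/h_k$. In the coordinates $(x_k,x_{k+1})$, the map $R^n$ is the translation by $(n\theta_k/Q_k,\ n\theta_{k+1}/Q_{k+1})$. It thus moves $x_k$ by $\delta/Q_k$ and $x_{k+1}$ by at most $\delta/Q_{k+1}$. In particular $R^n\to\Id$, and (\ref{G}) gives $\|G_{k-1}\circ R^n-G_{k-1}\|\to0$.

Let $j=k-1$ or $j=k-2$. By (T.1), the sides of a $j$-level are at least $1/(2Q_k)$ along $x_k$ and at least $1/(2Q_{k+1})$ along $x_{k+1}$. So $R^n$ moves a $j$-level by at most a fraction $2\delta$ of each side. By (T.2), for most $z$ the points $z$ and $R^nz$ lie in the same $j$-level, and then $\tau_j(R^nz)=\tau_j(z)$ by (T.3). Hence $\tau_{k-1}$, $\eta_{k-1}$ and $g_{k-1}$ take the same values at $z$ and at $R^nz$, for most $z$.

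By (\ref{stay}), for most $z$ we also have $R^iz\in W_k\cap W_{k+1}$ for $0\le i\le n$. Then (T.4) gives $\tau_k(R^nz)=\tau_k(z)+n$, so that $\eta_k(R^nz)=\eta_k(z)+n$. Formula (\ref{fine}), with $G_{k+1}=G_{k-1}+g_{k-1}+g_k$, now yields
\[
S_n\varphi\approx n+\tfrac12c_k\big((\eta_k+n)^2-\eta_k^2\big)=n+\tfrac12c_kn^2+c_kn\,\eta_k .\qedhere
\]
\end{proof}

\begin{prop}\label{shift}
Let $l=k$ for all $k$, or $l=k+1$ for all $k$. Let $t,D>0$ depend on $k$, with $D\in td_k\NN$, and suppose that
\[
\textup{(i)}\ \ \frac{t}{Q_{l+2}}\to0,\qquad
\textup{(ii)}\ \ \frac{D\,Q_{l+1}^{2/3}}{t}\to0,\qquad
\textup{(iii)}\ \ \frac{D\,Q_{k+1}}{t}+\frac{D}{Q_{k+1}^{3/5}}\to0 .
\]
Then $U^{t+D}-U^t\to0$ in the weak operator topology.
\end{prop}

\begin{proof}
Put $a=D/t$, and $n_j=a/c_j$ for $k\le j\le l$. Since $a\in d_j\NN$, we have $n_j\in N_j\NN$. By (\ref{c}) and (ii), $n_j/h_j\le aQ_{j+1}^{2/3}\to0$. So Lemma \ref{return} applies to $n_j$ at the index $j$.

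Let $n=\sum_{j=k}^l n_j$ and $r=S_n\varphi$. Then $R^n\to\Id$, and we claim that
\begin{equation}\label{tele}
r\approx\const+a\,(\tau_l-\tau_{k-1}).
\end{equation}
For $l=k$ this is Lemma \ref{return}. For $l=k+1$, that lemma and the invariance of $\lambda$ give
\[
r=S_{n_{k+1}}\varphi+(S_{n_k}\varphi)\circ R^{n_{k+1}}\approx\const+a\,\eta_{k+1}+a\,\eta_k\circ R^{n_{k+1}} .
\]
It also gives $\eta_k\circ R^{n_{k+1}}=\eta_k$ at most points. Since $\eta_{k+1}+\eta_k=\tau_{k+1}-\tau_{k-1}$, the claim follows.

By (iii), $a\|\tau_{k-1}\|\le2aQ_{k+1}\to0$. As $T^t$ preserves $\mu$, (\ref{tele}) implies
\[
r\circ T^t-r\approx a\,(\tau_l\circ T^t-\tau_l).
\]
By (i), (\ref{m}) and (\ref{stay}), for most $p$ the first $m(p,t)$ iterates of the base point of $p$ stay in $W_l$. For such $p$, (T.4) gives $\tau_l(T^tp)-\tau_l(p)=m(p,t)$. Finally, (\ref{m}), (\ref{rough}) and (iii) show that, uniformly in $p$,
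\[
a\,|m(p,t)-t|=O\big(aQ_{k+1}+at\,Q_{k+1}^{-3/5}\big)\to0 .
\]
Therefore $r\circ T^t-r\approx at=D$, and Lemma \ref{shear} applies.
\end{proof}

\subsection{Step 1. The intervals $I_k$.}
Let $t=t_k\in I_k$ and fix $s>0$. By (\ref{d}), $td_k\le2Q_kQ_{k+1}^{-2/3}\to0$. So we can choose $D\in td_k\NN$ with $D\to s$. The hypotheses of Proposition \ref{shift} hold with $l=k$, because $t/Q_{k+2}\le1/Q_{k+1}$, $Q_{k+1}/t\le1/k$, and $D$ is bounded. Since $U^D\to U^s$ strongly, we obtain
\[
\langle U^t(U^sF-F),f'\rangle\to0\qquad\text{for all }F,f'\in L^2 .
\]
A function orthogonal to all the $U^sF-F$, with $s>0$ and $F\in L^2$, is invariant under the flow, and so is constant by ergodicity. These differences thus span a dense subspace of $L^2_0$. It follows that the sequence $I_k$ is mixing.

\subsection{Step 2. The intervals $I'_k$.}
Let $t=t_k\in I'_k$. By (\ref{d}) and (\ref{growth}),
\[
td_k\le2(k+1)\,Q_kQ_{k+1}^{1/3}\le Q_{k+1}^{1/2}.
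\]
So we can choose $D\in td_k\NN$ with $Q_{k+1}^{1/2}\le D\le2Q_{k+1}^{1/2}$. The quantities
\[
\frac{t}{Q_{k+3}}\le\frac{(k+1)Q_{k+2}}{Q_{k+3}},\qquad
\frac{D\,Q_{k+2}^{2/3}}{t}\le\frac{2Q_{k+1}^{3/2}}{Q_{k+2}^{1/3}},\qquad
\frac{D}{Q_{k+1}^{3/5}}\le\frac2{Q_{k+1}^{1/10}}
\]
tend to $0$, and the second one dominates $DQ_{k+1}/t$. Hence, for each fixed $i\in\NN$, Proposition \ref{shift} applies with $l=k+1$ and with $iD$ in place of $D$.

Fix $f\in L^2_0$, $f'\in L^2$ and $K\in\NN$, and put $A=\frac1K\sum_{i=1}^KU^{iD}f$. We have just shown that
\[
\langle U^tf,f'\rangle=\langle U^tA,f'\rangle+o(1).
\]
For each fixed $i\in\NN$ and large $k$, the time $iD$ belongs to the interval $I_{k-1}=[(k-1)Q_k,\ Q_{k+1}/Q_k]$. Step 1 then gives $\langle U^{iD}f,f\rangle\to0$. Expanding the square, we find $\|A\|_{L^2}^2\to\|f\|_{L^2}^2/K$. Consequently
\[
\limsup_{k\to\infty}|\langle U^tf,f'\rangle|\le K^{-1/2}\|f\|_{L^2}\|f'\|_{L^2}.
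\]
As $K$ is arbitrary, the sequence $I'_k$ is mixing. Hence the flow is mixing. \qed

\section{Construction of the towers and of $\tau_k$.}\label{construction}

It remains to prove Proposition \ref{tower}. Write $\eps=1/k$, $N=N_k$ and $\theta=\theta_k$. By (\ref{growth}),
\begin{equation}\label{small}
(2N+2)\,\theta\le\eps,\qquad h_k\theta_{k+1}\le\eps,\qquad Q_{k+1}N\theta\le1 .
\end{equation}
We use the coordinates
\[
(u,v)=(Q_kx_k,\ Q_{k+1}x_{k+1})\in(\RR/Q_k\ZZ)\times(\RR/Q_{k+1}\ZZ),
\]
in which $R$ is the translation by $(P_k,P_{k+1})+(\theta,\theta_{k+1})$. The norms and the lengths in Proposition \ref{tower}, and the gradients below, refer to the original coordinates.

\subsection{The tower.}
This is essentially the tower of \cite[\S3.2]{F}. Since $Q_k$ and $Q_{k+1}$ are coprime, $(P_k,P_{k+1})$ has order $N$. So the squares $C_i=(0,1)^2+i(P_k,P_{k+1})$, for $i$ modulo $N$, are disjoint. Put
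\[
E=(0,N\theta)\times(0,1-\eps),\qquad i_*=\lfloor h_k\rfloor-N .
\]
For $0\le i\le i_*$, the set $R^iE$ is contained in $C_i$ by (\ref{small}). On it, $u$ modulo $1$ ranges over $(i\theta,(i+N)\theta)$. If two of these sets lie in the same square, their indices differ by a multiple of $N$, so the ranges of $u$ do not meet. Hence the sets $R^iE$, $0\le i\le i_*$, are disjoint.

Now put
\begin{gather*}
E'=[2\eps N\theta,(1-2\eps)N\theta]\times[3\eps,1-4\eps],\\
i_0=\lceil3\eps h_k\rceil,\qquad i_1=\lfloor(1-4\eps)h_k\rfloor\le i_*,
\end{gather*}
and define $B_k=R^{i_0}E'$ and $H_k=i_1-i_0$. The sides of $B_k$ have lengths $(1-4\eps)Q_{k+1}\theta$ and $(1-7\eps)/Q_{k+1}$. This gives (T.1), and also $H_k\lambda(B_k)\to1$. For $i_0\le i\le i_1$, by (\ref{small}), both $u$ and $v$ lie in $[3\eps,1-3\eps]$ modulo $1$ on $R^iE'$. This proves (T.2).

\subsection{The height function.}
Choose a $C^\infty$ function $\chi:\RR\to[0,1]$ that vanishes outside $[\eps,1-\eps]$ and equals $1$ on $[2\eps,1-2\eps]$, with $\chi'=O(k)$ and $\chi''=O(k^2)$. Define
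\[
\beta(u,v)=u\,\chi\Big(\frac{u}{N\theta}\Big)\,\chi(v)\quad\text{on }E,\qquad \beta=0\quad\text{outside }E .
\]
This function is smooth, satisfies $0\le\beta\le N\theta$, and equals $u$ on $E'$. We have $\partial_u\beta=O(k)$ and $\partial_v\beta=O(kN\theta)$, so $\|\nabla\beta\|=O(kQ_k)$ by (\ref{small}). Consider the smooth map $w:\TT^2\to\TT$ given by
\[
w=u-\sum_{i=0}^{i_*}\beta\circ R^{-i}\pmod 1 .
\]
The terms of the sum have disjoint supports. Therefore
\[
|w-u|_\TT\le N\theta,\qquad \|\nabla w\|=O(kQ_k),
\]
and $w=i\theta$ on $R^iE'$ for $0\le i\le i_*$.

Let $\sigma$ be the smooth function on $\TT$ given by $\sigma(s)=s\chi(s)$ for $0\le s\le1$. Set
\[
\tau_k=h_k\,\sigma(w).
\]
Then $0\le\tau_k\le h_k$, and (T.3) holds.

We claim that $\sigma(w\circ R)=\sigma(w+\theta)$ everywhere. Indeed,
\[
w\circ R=w+\theta-\beta\circ R+\beta\circ R^{-i_*},
\]
so the claim holds outside $R^{-1}E\cup R^{i_*}E$. On these two sets $|u|_\TT\le(N+1)\theta$. There, both $w\circ R$ and $w+\theta$ are within $(2N+2)\theta\le\eps$ of $0$, and both sides of the claim vanish.

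Since $h_k\theta=1$, it follows that
\[
\Delta\tau_k=\int_0^1\sigma'(w+s\theta)\,ds .
\]
On $W_k$ we have $|w+s\theta|_\TT\ge3\eps-(N+1)\theta\ge2\eps$, so the integrand equals $1$. This proves (T.4). Finally, $\sigma'=O(k)$ and $\sigma''=O(k^2)$, whence
\[
\|\tau_k\|_{C^1}=O(k^2Q_kh_k),\qquad \|\Delta\tau_k\|_{C^1}=O(k^3Q_k).
\]
As $k^3=o(Q_k)$, this gives (T.5). The proofs of Proposition \ref{tower}, Theorem \ref{precise} and Theorem \ref{main} are complete. \qed

\begin{thebibliography}{99}

\bibitem{A} T.~Adams, \emph{Smorodinsky's conjecture on rank-one mixing}, Proc. Amer. Math. Soc. \textbf{126} (1998), 739--744.

\bibitem{DS} A.~I.~Danilenko and C.~E.~Silva, \emph{Mixing rank-one actions of locally compact Abelian groups}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{43} (2007), 375--398.

\bibitem{F2} B.~Fayad, \emph{Analytic mixing reparametrizations of irrational flows}, Ergodic Theory Dynam. Systems \textbf{22} (2002), 437--468.

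\bibitem{F} B.~Fayad, \emph{Rank one and mixing differentiable flows}, Invent. Math. \textbf{160} (2005), 305--340. Section numbers refer to arXiv:math/0412175.

\bibitem{FL} K.~Fr\k{a}czek and M.~Lema\'nczyk, \emph{A class of special flows over irrational rotations which is disjoint from mixing flows}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 1083--1095.

\bibitem{K} A.~V.~Kochergin, \emph{Mixing in special flows over a shifting of segments and in smooth flows on surfaces}, Mat. Sb. \textbf{96} (1975), 471--502.

\bibitem{M} B.~Marcus, \emph{Ergodic properties of horocycle flows for surfaces of negative curvature}, Ann. of Math. \textbf{105} (1977), 81--105.

\bibitem{O} D.~S.~Ornstein, \emph{On the root problem in ergodic theory}, Proc. Sixth Berkeley Symposium on Mathematical Statistics and Probability, Vol.~II (1972), 347--356.

\bibitem{P} A.~A.~Prikhod'ko, \emph{Stochastic constructions of flows of rank one}, Mat. Sb. \textbf{192} (2001).

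\bibitem{R} V.~V.~Ryzhikov, \emph{On mixing of staircase transformations}, lecture notes, arXiv:1108.3522.

\bibitem{Y} J.-C.~Yoccoz, \emph{Petits diviseurs en dimension $1$}, Ast\'erisque \textbf{231} (1995).

\end{thebibliography}

\end{document}
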